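\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Hh}{\mathcal H}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\zd}{{\det}_{\zeta}}

\begin{document}

\title[Functional determinants and small ball constants]
{Functional determinants and exact small ball constants for fractional
Brownian motion with general boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We evaluate the zeta regularized determinant of the inverse covariance
operator of fractional Brownian motion on an interval, for \emph{every}
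Hurst index and for arbitrary Gaussian conditions at the endpoints. The
answer involves the Barnes $G$-function, one elementary integral, and a
coefficient of a $2\times2$ determinant that encodes the endpoint
conditions. This gives the exact asymptotics of the $L^2$ small ball
probabilities, including the multiplicative constant, which had been known
only in the Brownian case. The same computation yields a closed formula for
the determinant of the Dirichlet fractional Laplacian of any order greater
than one on an interval.
\end{abstract}

\maketitle

\section{Introduction}

The probability that a Gaussian process stays in a small ball enters laws
of the iterated logarithm, metric entropy estimates and the quantization of
random functions; see the surveys \cite{LS,NP}. For the norm of $L^2(0,1)$
the question is a spectral one. If the covariance operator of a centered
Gaussian process $X$ has eigenvalues $\lambda_j$, then $\|X\|^2$ is
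distributed as $\sum\lambda_jZ_j^2$ with independent standard normal
variables $Z_j$. For Brownian motion the answer goes back to Cameron and
Martin \cite{CM},
\begin{equation}\label{e:CM}
\PP(\|B\|\le\varepsilon)\sim\frac4{\sqrt\pi}\,\varepsilon\,
e^{-1/(8\varepsilon^2)},\qquad\varepsilon\to0 .
\end{equation}

In general, the leading asymptotics of $\lambda_j$ give the exponential rate
in such a formula, and the second term gives the power of $\varepsilon$. The
constant in front is of a different nature. By Li's comparison theorem
\cite{Li} it contains an infinite product over \emph{all} eigenvalues, the
so-called distortion constant, which is in essence a functional determinant.
When the covariance is the Green function of an ordinary differential
operator, the eigenvalues solve an explicit transcendental equation, and the
product has been found by complex analysis in many cases
\cite{GHLT,N03,NN1}.

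For fractional Brownian motion with Hurst index $H\ne\frac12$ the inverse
covariance is nonlocal, and no such elementary equation is available. The
exponential rate was found by Bronski \cite{Br}; see also \cite{LP,NN2}.
Chigansky and Kleptsyna \cite{CK} obtained the second term of the
eigenvalue asymptotics and deduced that
\[
\PP(\|B\|\le\varepsilon)\sim A_H\,\varepsilon^{\gamma(H)}
\exp\big(-\beta(H)\,\varepsilon^{-1/H}\big)
\]
with explicit $\beta(H)$ and $\gamma(H)$. Their method was extended to
bridges in \cite{CKM} and to a large class of fractional processes in
\cite{N21}. The constant $A_H$ is left undetermined in these works and, to
our knowledge, has not been found for any $H\neq\frac12$. In this article we
determine it for all $H\in(0,1)$.

The strategy comes from the work of Kirsten, Loya and Park \cite{KLP} on
self-adjoint extensions over a cone, which rests on the contour integration
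method; see \cite{KM}. Two of their ideas are used. First, the determinant
is read off from the constant in the asymptotics of an implicit eigenvalue
equation along a ray that avoids the spectrum, so the eigenvalues are never
needed. Second, all boundary conditions are treated at once, because they
enter that constant through an extreme coefficient of a finite-dimensional
determinant.

In \cite{KLP} the asymptotics are supplied by Bessel functions. Here we
write the eigenvalue equation as a limit of Toeplitz determinants whose
symbol has one Fisher--Hartwig singularity and a second, emerging one. A
double scaling limit of a related kind was studied in \cite{CIK}. We control
ours by the Geronimo--Case--Borodin--Okounkov identity \cite{GC,BO}. The
device of regularizing a singular symbol and comparing the resulting Hankel
determinants is borrowed from Basor and Widom \cite{BW04}. What we add is a
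choice of approximants for which the Szeg\H o constants can be computed
exactly, and an error bound that is uniform in the size of the matrix.

The main formulas are stated in Section \ref{sec2}. Section \ref{sec3}
treats the boundary conditions and the passage to Toeplitz matrices. The
determinant and the small ball asymptotics are derived in Section
\ref{sec4}. Section \ref{sec5} contains special cases and the application to
the fractional Laplacian.

\section{Fractional covariance operators and their $\zeta$-determinants}
\label{sec2}

In this section we introduce the processes, relate their determinants to
the implicit eigenvalue equation, and state our results.

\subsection{Fractional Brownian motion with boundary conditions}

Fix $H\in(0,1)$ and let $B$ be the centered Gaussian process with covariance
\[
K(s,t)=\tfrac12\big(s^{2H}+t^{2H}-|s-t|^{2H}\big).
\]
Except where we say that $\alpha$ and $a$ are independent parameters, we put
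\begin{equation}\label{e:const}
\alpha=H+\tfrac12,\qquad a=\tfrac12-H,\qquad
\kappa=\Gamma(2H+1)\sin\pi H .
\end{equation}
Let $\varphi(t)=K(t,1)$. The \emph{fractional bridge}
$B^\circ_t=B_t-\varphi(t)B_1$, $0\le t\le1$, is $B$ conditioned on $B_1=0$.

Let $\Sigma$ be a nonnegative symmetric $2\times2$ matrix. Let $(v_0,v_1)$
be a centered Gaussian vector with covariance $\Sigma$, independent of
$B^\circ$, and define
\[
X^\Sigma_t:=v_0\big(1-\varphi(t)\big)+v_1\varphi(t)+B^\circ_t .
\]
This is fractional Brownian motion conditioned to run from $v_0$ to $v_1$.
The choice $\Sigma=\mathrm{diag}(0,1)$ gives $B$ itself, and $\Sigma=0$
gives the bridge. Denote by $K_\Sigma$ the covariance operator of $X^\Sigma$
on $L^2(0,1)$, and put
\[
\Ll_\Sigma:=\kappa K_\Sigma^{-1}
\]
on the orthogonal complement of $\ker K_\Sigma$. For $H=\frac12$ this is
$-d^2/dt^2$ with a self-adjoint boundary condition that depends on $\Sigma$.

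\subsection{Zeta functions and the implicit eigenvalue equation}

The eigenvalues of $\Ll_\Sigma$ are the zeros of
$\Lambda\mapsto\det(1-\kappa^{-1}\Lambda K_\Sigma)$. On the negative axis we
write this function as
\[
F_\Sigma(x):=\det\big(1+\kappa^{-1}x^{2\alpha}K_\Sigma\big),\qquad x>0 .
\]
The following lemma is the form of the contour integration method that we
need.

\begin{lemma}\label{l:contour}
Let $\alpha>\frac12$, let $\Lambda_j>0$ with $\sum\Lambda_j^{-1}<\infty$,
and suppose that
\[
\prod_j\big(1+x^{2\alpha}/\Lambda_j\big)
=C\,x^\mu e^{\ell x}\big(1+\Oo(x^{-\delta})\big),\qquad x\to\infty,
\]
with $C,\delta>0$. Then $\zeta(s)=\sum\Lambda_j^{-s}$ extends
meromorphically to $\Re s>-\delta/2\alpha$ and is regular at $s=0$, with
\[
\zeta(0)=\frac{\mu}{2\alpha},\qquad \zd:=e^{-\zeta'(0)}=\frac1C .
\]
\end{lemma}

\begin{proof}
Let $g(z)=\sum\log(1+z/\Lambda_j)$. For $1/2\alpha<\Re s<1$, termwise
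integration gives
\[
\zeta(s)=\frac{s\sin\pi s}{\pi}\int_0^\infty g(z)\,z^{-s-1}\,dz .
\]
Split the integral at $z=1$ and insert the asymptotics of $g$. Up to a
function holomorphic for $-\delta/2\alpha<\Re s<1$, the integral equals
\[
\frac{\ell}{s-1/2\alpha}+\frac{\mu}{2\alpha s^2}+\frac{\log C}{s}.
\]
Hence $\zeta(s)=\mu/2\alpha+s\log C+\Oo(s^2)$.
\end{proof}

\subsection{Determinant and small ball formulas}

Let $G$ be the Barnes function. For $\alpha>\frac12$ and $a>-\frac12$ define
\begin{gather}
\ell:=\frac1{\sin(\pi/2\alpha)},\qquad
\Gg(a):=\frac{G(1+a)^2}{G(1+2a)},\label{e:lG}\\
\Ee(\alpha):=2^{-\alpha^2}\exp\int_0^\infty
\Big(\frac{\sinh^2y}{\sinh^2(y/\alpha)}-\alpha^2\Big)
\frac{dy}{y\sinh2y}.\label{e:E}
\end{gather}
The boundary condition enters through the polynomial
\[
p(y):=\det(\Id+y\Sigma).
\]
Its degree is $\nu=\mathrm{rank}\,\Sigma$. Its leading coefficient $p_\nu$
equals $1$, $\mathrm{tr}\,\Sigma$ or $\det\Sigma$ for $\nu=0,1,2$. With
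$\alpha,a,\kappa$ as in \eqref{e:const}, put
\begin{equation}\label{e:C}
\mu:=a^2+2H(\nu-1),\qquad
C_\Sigma:=p_\nu\,(\kappa\ell)^{1-\nu}\,\ell\,\Ee(\alpha)\,\Gg(a).
\end{equation}

\begin{theorem}\label{t:det}
For every $H\in(0,1)$ and every $\Sigma$,
\begin{equation}\label{e:main}
F_\Sigma(x)=C_\Sigma\,x^\mu e^{\ell x}\big(1+\Oo(x^{-\delta})\big),
\qquad x\to\infty,
\end{equation}
where $\delta=\min(\frac12,2H)$. Consequently
$\zd(\Ll_\Sigma)=1/C_\Sigma$.
\end{theorem}

Our main result is the resulting solution of the small ball problem.

\begin{theorem}\label{t:ball}
For every $H\in(0,1)$ and every $\Sigma$, as $\varepsilon\to0$,
\[
\PP\big(\|X^\Sigma\|_{L^2(0,1)}\le\varepsilon\big)\sim
\frac{2H+1}{\sqrt{2\pi H\ell\,C_\Sigma}}\;x_\varepsilon^{-(1+\mu)/2}
\exp\Big(-\frac{H\ell}{2H+1}\,x_\varepsilon\Big),
\]
where
\[
x_\varepsilon:=\Big(\frac{\kappa\ell}{(2H+1)\,\varepsilon^2}\Big)^{1/2H}.
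\]
\end{theorem}

The case of $B$ itself is written out in \eqref{e:AH}. For the last result
let $\alpha>\frac12$ be arbitrary. Let $(-\Delta)^\alpha_D$ be the operator
on $L^2(0,1)$ defined by the form
$\frac1{2\pi}\int|\xi|^{2\alpha}|\hat f(\xi)|^2d\xi$ on those
$f\in H^\alpha(\R)$ that are supported in $[0,1]$.

\begin{theorem}\label{t:lap}
For every $\alpha>\frac12$, the zeta function of $(-\Delta)_D^\alpha$ is
regular at $s=0$, with value $-\alpha/2$, and
\[
\zd\big((-\Delta)^\alpha_D\big)
=\frac{G(1+\alpha)^2}{G(1+2\alpha)\,\Ee(\alpha)} .
\]
\end{theorem}

\section{Boundary conditions and Toeplitz approximants}\label{sec3}

We first express every $F_\Sigma$ through two model functions, and then
write these as limits of Toeplitz determinants. Throughout,
$z:=\kappa^{-1}x^{2\alpha}$.

\subsection{Reduction to a finite-dimensional determinant}

Let $F$, $F_0$ and $\widehat F$ be the functions $F_\Sigma$ for $B$, for
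$B^\circ$ and for $Z+B$, where $Z$ is a standard normal variable independent
of $B$. The last process corresponds to
$\Sigma=\left(\begin{smallmatrix}1&1\\1&2\end{smallmatrix}\right)$. The two
model functions are $F$ and
\[
W:=z^{-1}(\widehat F-F).
\]

\begin{proposition}\label{p:bc}
There is a matrix
$N(x)=\left(\begin{smallmatrix}N_1&N_2\\N_2&N_1\end{smallmatrix}\right)$,
independent of $\Sigma$, such that
\begin{equation}\label{e:krein}
F_\Sigma=F_0\det(\Id+\Sigma N).
\end{equation}
Moreover,
\begin{equation}\label{e:N}
F_0=\kappa x^{-2H}F',\qquad 1+N_1=\frac F{F_0},\qquad
\Big(\frac{1-N_2}{1+N_1}\Big)^2=1-\frac{xWF'}{F^2}.
\end{equation}
\end{proposition}

\begin{proof}
Define $\Phi:\R^2\to L^2(0,1)$ by $\Phi v=v_0(1-\varphi)+v_1\varphi$. Then
$K_\Sigma=K_0+\Phi\Sigma\Phi^*$, so \eqref{e:krein} holds with
$N=z\Phi^*(1+zK_0)^{-1}\Phi$. We have $\varphi(1-t)=1-\varphi(t)$, and
$B_1-B_{1-t}$ is again a fractional Brownian motion. Hence $K_0$ commutes
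with the reflection $t\mapsto1-t$, and $N$ has the stated form.

By self-similarity the Fredholm series of $F$ reads
\[
F(x)=\sum_{k\ge0}\frac{\kappa^{-k}}{k!}\int_{[0,x]^k}
\det\big(K(t_i,t_j)\big)_{i,j=1}^k\,dt .
\]
Differentiation in $x$ puts one of the points at $x$. Taking the Schur
complement with respect to this point produces the factor $K(x,x)=x^{2H}$
and replaces $K$ by
\[
K(s,t)-x^{-2H}K(s,x)K(x,t)=x^{2H}K_0(s/x,t/x).
\]
Thus $F'=\kappa^{-1}x^{2H}F_0$. Finally, \eqref{e:krein} gives
$F=F_0(1+N_1)$ and
\[
\widehat F-F=F_0\big((1+N_1)^2-(1-N_2)^2\big).
\]
Since $zF_0=xF'$, the remaining identities follow.
\end{proof}

\subsection{The model functions as limits of Toeplitz determinants}

For an integrable function $\phi=\sum\phi_ke^{ik\theta}$ on the circle let
$T_n(\phi)=(\phi_{j-k})_{j,k=1}^n$ and $D_n(\phi)=\det T_n(\phi)$. Put
\begin{equation}\label{e:b}
\omega:=4\sin^2\tfrac\theta2,\qquad
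c:=\big|\cos\tfrac\theta2\big|^{2\alpha},\qquad
b_h:=\omega^\alpha+h^{2\alpha}c .
\end{equation}
The factor $c$ has no effect on the limits below. It is included because it
makes the Szeg\H o constants of $b_h$ exactly computable.

\begin{proposition}\label{p:toeplitz}
Fix $x>0$ and let $h=x/n$, $\phi=\omega^ab_h$. Then
\[
F(x)=\lim_{n\to\infty}\big(D_n(\phi)-D_{n-1}(\phi)\big),\qquad
W(x)=\lim_{n\to\infty}\frac{D_{n-1}(\phi)}{n}.
\]
\end{proposition}

\begin{proof}
Let $S_k$ be the partial sums of a stationary Gaussian sequence with
covariance matrices $T_n(\omega^ac)$. Since $a+\alpha=1$,
\[
V(k):=\EE S_k^2=\frac1{2\pi}\int_{-\pi}^\pi|e^{ik\theta}-1|^2\,
\big|2\tan\tfrac\theta2\big|^{-2\alpha}d\theta .
\]
By dominated convergence,
\[
k^{-2H}V(k)\to\frac1{2\pi}\int_\R|e^{i\xi}-1|^2|\xi|^{-2\alpha}d\xi
=\frac1\kappa .
\]
Also $2\,\EE S_jS_k=V(j)+V(k)-V(|j-k|)$. Hence the step kernels
$\kappa n^{-2H}\EE S_{\lceil ns\rceil}S_{\lceil nt\rceil}$ converge to
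$K(s,t)$ uniformly on $(0,1]^2$. By Hadamard's inequality the Fredholm
series converge as well. So, with $\mathsf C=(\EE S_jS_k)_{j,k=1}^n$ and
$\mathbf 1=(1,\dots,1)^t$, the determinant
\begin{equation}\label{e:disc}
\det\Big(\Id+h^{2\alpha}\mathsf C+\frac{\sigma z}n\mathbf 1\mathbf 1^t\Big)
\end{equation}
tends to $F(x)$ for $\sigma=0$ and to $\widehat F(x)$ for $\sigma=1$.

Let $\nabla$ be the matrix with $1$ on the diagonal and $-1$ just below it.
Then $\det\nabla=1$ and
\[
\nabla\nabla^t=T_n(\omega)-e_1e_1^t,\qquad
\nabla\mathsf C\nabla^t=T_n(\omega^ac),\qquad\nabla\mathbf 1=e_1 .
\]
Since $\omega+h^{2\alpha}\omega^ac=\phi$, the determinant \eqref{e:disc}
equals $D_n(\phi)-(1-\sigma z/n)D_{n-1}(\phi)$.
\end{proof}

\section{Proof of Theorems \ref{t:det} and \ref{t:ball}}\label{sec4}

In the first two subsections $\alpha>\frac12$ and $|a|<\frac12$ are
independent parameters, and $0<h\le1$. Implied constants depend only on
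$\alpha$, $a$ and the number of derivatives taken.

\subsection{Factorization of the model symbol}

The function $b_h$ is even, positive and $C^1$. Write
$\log b_h=\sum\beta_ke^{ik\theta}$, and define
\[
\Psi(\theta):=-2\sum_{k\ge1}\beta_k\sin k\theta,\qquad
\Dd:=\sin\theta\,\frac{d}{d\theta}.
\]
We use the coordinate $\xi=2\tan\frac\theta2$, in which
$\Dd=\xi\,d/d\xi$. The map $\xi\mapsto w=(2+i\xi)/(2-i\xi)$ takes the upper
half-plane onto the unit disc, and $w=e^{i\theta}$ on the boundary. For
$0<r<1$ put $\omega_r=|1-re^{i\theta}|^2$ and $h_r=2(1-r)/(1+r)$. Then
\begin{equation}\label{e:Theta}
\Theta_r:=2\sum_{k\ge1}\frac{r^k}k\sin k\theta
=2\arctan\frac\xi{h_r}-2\arctan\frac\xi2 .
\end{equation}
Hence $|\Theta_r|<\pi$, while the total variation of $\Theta_r$ and each
$\Dd^j\Theta_r$ are bounded uniformly in $r$.

\begin{lemma}\label{l:symbol}
For each $j\ge0$ and $\theta\ne0,\pi$,
\begin{equation}\label{e:Psi}
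\Dd^j\Psi=\Oo\big(\min(1,|\sin\theta|/h)\big).
\end{equation}
Moreover, as $h\to0$,
\begin{equation}\label{e:szego}
\beta_0=\ell h+o(h),\qquad
\exp\sum_{k\ge1}k\beta_k^2\sim\Ee(\alpha)\,h^{-\alpha^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=(2-h)/(2+h)$, so that $h_\rho=h$. We have
$b_h=c\,(h^{2\alpha}+|\xi|^{2\alpha})$ and
$(1+\frac h2)^2\omega_\rho=(h^2+\xi^2)\cos^2\frac\theta2$. Therefore
\begin{equation}\label{e:factor}
b_h=\big(1+\tfrac h2\big)^{2\alpha}\,\omega_\rho^\alpha\;q(\xi/h),\qquad
q(t):=\frac{1+|t|^{2\alpha}}{(1+t^2)^\alpha}.
\end{equation}
For $|\Re s|<\min(2,2\alpha)$,
\[
M(s):=\int_0^\infty\log q(t)\,t^{-s-1}dt
=\frac\pi s\Big(\frac1{\sin(\pi s/2\alpha)}-\frac\alpha{\sin(\pi s/2)}\Big).
\]
This function is even, holomorphic in that strip, and exponentially
decreasing as $|\Im s|\to\infty$. For $\Im t\ge0$, $t\neq0$, define
\[
\Omega(t):=\frac1{2\pi i}\int_{-i\infty}^{i\infty}
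M(s)\,\frac{(-it)^s}{\cos(\pi s/2)}\,ds .
\]
Then $\Omega$ is holomorphic in the upper half-plane and real on the
imaginary axis. Mellin inversion gives $\Re\Omega=\log q$ on the real axis.
Since $2\alpha>1$, the contour can be moved across the simple pole at $s=1$
or at $s=-1$. This yields
\begin{equation}\label{e:Omega}
\Big(t\frac d{dt}\Big)^j\Omega=\Oo\big(\min(|t|,|t|^{-1})\big),\qquad
\lim_{y\to\infty}y\,\Omega(iy)=\frac2\pi M(-1)=2(\ell-\alpha).
\end{equation}

Let $q_k$ be the Fourier coefficients of $\log q(\xi/h)$. As a function of
$w$, $\Omega(\xi/h)$ is holomorphic in the disc, continuous on its closure
and real at $w=0$. Hence
\[
\Omega(\xi/h)=q_0+2\sum_{k\ge1}q_kw^k .
\]
By \eqref{e:factor}, $\beta_k=q_k-\alpha\rho^k/k$ for $k\ge1$, so that
\[
\Psi=\alpha\Theta_\rho-\Im\Omega(\xi/h).
\]
By \eqref{e:Theta} and \eqref{e:Omega}, $\Dd^j\Psi$ is
$\Oo(\min(1,|\xi|/h))$ for $|\xi|\le1$ and $\Oo(1/|\xi|)$ for $|\xi|\ge1$.
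Since $\sin\theta=4\xi/(4+\xi^2)$, this proves \eqref{e:Psi}.

The points $w=0$ and $w=\rho$ correspond to $\xi=2i$ and $\xi=ih$. Thus
\[
\beta_0=2\alpha\log(1+\tfrac h2)+\Omega(2i/h)=\ell h+o(h)
\]
and
\begin{equation}\label{e:sum}
\sum_{k\ge1}k\beta_k^2=-\alpha^2\log(1-\rho^2)
-\alpha\big(\Omega(i)-\Omega(2i/h)\big)+\sum_{k\ge1}kq_k^2 .
\end{equation}
Here $1-\rho^2\sim2h$ and $\Omega(2i/h)\to0$. For the other terms put
$y=\pi\tau/2$ and
\[
d(y):=\frac1{\sinh(y/\alpha)}-\frac\alpha{\sinh y},
\qquad\text{so that}\qquad M(i\tau)=-\frac\pi\tau\,d(y).
\]
The definition of $\Omega$ gives
\[
\Omega(i)=-\int_0^\infty\frac{d(y)}{\cosh y}\,\frac{dy}y .
\]
Conformal invariance of the Dirichlet integral, followed by Plancherel's
theorem in the variable $\log|t|$, gives
\[
\sum_{k\ge1}kq_k^2=\frac1{4\pi}\iint_{\Im t>0}|\Omega'|^2
=\frac1{4\pi^2}\int_\R\tau M(i\tau)^2\tanh\frac{\pi\tau}2\,d\tau
=\frac12\int_0^\infty d(y)^2\tanh y\,\frac{dy}y .
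\]
Completing the square, we obtain
\[
\sum_{k\ge1}kq_k^2-\alpha\Omega(i)=\int_0^\infty\frac{\tanh y}2
\Big(\frac1{\sinh^2(y/\alpha)}-\frac{\alpha^2}{\sinh^2y}\Big)\frac{dy}y ,
\]
which is the integral in \eqref{e:E}. Now \eqref{e:szego} follows from
\eqref{e:sum}.
\end{proof}

\subsection{Uniform asymptotics of the Toeplitz determinants}

For a function $\psi$ on the circle let
$\Hh_n(\psi)=(\psi_{n+1+j+k})_{j,k\ge0}$, acting on square summable
sequences. Its norm is at most $\|\psi\|_\infty$, and it does not change if
a constant is added to $\psi$.

We quote two known identities. First, suppose that
$\log\phi=\sum\gamma_ke^{ik\theta}$ is real and even, with
$\sum(|\gamma_k|+|k|\gamma_k^2)<\infty$, and put
$\psi=\exp(-2i\sum_{k\ge1}\gamma_k\sin k\theta)$. Then $\Hh_n(\psi)$ is
real, symmetric and Hilbert--Schmidt, and \cite{GC,BO,BW00}
\begin{equation}\label{e:BO}
D_n(\phi)=\exp\Big(n\gamma_0+\sum_{k\ge1}k\gamma_k^2\Big)
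\det\big(1-\Hh_n(\psi)^2\big).
\end{equation}
Second, for every $a>-\frac12$ we have \cite{BS}
\begin{equation}\label{e:pure}
D_n(\omega^a)=\Gg(a)\,\frac{G(n+1)\,G(n+1+2a)}{G(n+1+a)^2}
\sim\Gg(a)\,n^{a^2}.
\end{equation}

The next lemma is a quantitative case of the sufficiency half of Peller's
trace class criterion \cite{Pe}. We write $\|\cdot\|_{\rm tr}$ for the trace
norm.

\begin{lemma}\label{l:hankel}
Let $v$ be $C^3$ for $\theta\ne0,\pi$, with $|\Dd^jv|\le A|\sin\theta|$ for
$0\le j\le3$. Then $v_m=\Oo(A/m^2)$ for $m\ge2$, and
$\|\Hh_n(v)\|_{\rm tr}=\Oo(A/n)$ for $n\ge1$.
\end{lemma}

\begin{proof}
The hypothesis gives $v^{(j)}=\Oo(A|\sin\theta|^{1-j})$ for $j\le3$. Choose
$\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and let $m\ge1$. The
function $v\chi(m\sin\theta)$ has $L^1$ norm $\Oo(A/m^2)$. The function
$v(1-\chi(m\sin\theta))$ is $C^3$, and its third derivative has $L^1$ norm
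$\Oo(Am)$. By Jackson's inequality there is a trigonometric polynomial $P_m$
of degree at most $m$ with
\[
\|v-P_m\|_{L^1}=\Oo(A/m^2).
\]
This proves the first claim.

If $P$ has degree at most $m$, then $\Hh_n(P)$ vanishes outside its upper
left $m\times m$ block. That block is
\[
\frac1{2\pi}\int P(\theta)e^{-i(n+1)\theta}
\big(e^{-i(j+k)\theta}\big)_{0\le j,k<m}\,d\theta .
\]
The matrix under the integral has rank one and trace norm $m$. Hence
$\|\Hh_n(P)\|_{\rm tr}\le m\|P\|_{L^1}$. Since $\Hh_n(P_n)=0$,
\[
\|\Hh_n(v)\|_{\rm tr}\le\sum_{k\ge0}
\big\|\Hh_n(P_{2^{k+1}n}-P_{2^kn})\big\|_{\rm tr}
=\Oo\Big(\sum_{k\ge0}\frac{A}{2^kn}\Big).\qedhere
\]
\end{proof}

\begin{proposition}\label{p:uniform}
Let $\phi=\omega^ab_h$. There is $x_0$ such that, uniformly for $0<h\le1$
and $nh\ge x_0$,
\begin{align}
\log\frac{D_n(\phi)}{D_n(\omega^a)}&=(n+a)\beta_0+\sum_{k\ge1}k\beta_k^2
-2a\alpha\log h+\Oo\Big(\frac1{nh}\Big),\label{e:U1}\\
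\log\frac{D_n(\phi)}{D_{n-1}(\phi)}&=\beta_0+\Oo\Big(\frac1n\Big).
\label{e:U2}
\end{align}
\end{proposition}

\begin{proof}
Let $0<r<1$. All estimates below are uniform in $r$. We apply \eqref{e:BO}
to $\omega_r^a$ and to $\omega_r^ab_h$. The corresponding unimodular
functions are
\[
\psi^0=e^{ia\Theta_r},\qquad\psi=\psi^0e^{i\Psi}.
\]
Since $|\Theta_r|<\pi$ and $|a|<\frac12$,
\[
\|\Hh_n(\psi^0)\|\le\|\psi^0-\cos\pi a\|_\infty\le\sin\pi|a|<1 .
\]
By \eqref{e:Psi} and the bounds on $\Dd^j\Theta_r$, the function
$v=\psi^0(e^{i\Psi}-1)$ satisfies the hypothesis of Lemma \ref{l:hankel}
with $A=\Oo(1/h)$. Thus
\begin{equation}\label{e:trace}
\|\Hh_n(\psi)-\Hh_n(\psi^0)\|_{\rm tr}=\Oo(1/nh).
\end{equation}
If $x_0$ is large, it follows that $\Hh_n(\psi)$ and $\Hh_{n-1}(\psi)$ have
norm at most $\vartheta:=\frac12(1+\sin\pi|a|)<1$.

Let $\Hh$ move linearly from $\Hh_n(\psi^0)$ to $\Hh_n(\psi)$. The
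derivative of $\log\det(1-\Hh^2)$ is
$-2\,\mathrm{tr}(\Hh(1-\Hh^2)^{-1}\dot\Hh)$, which is $\Oo(1/nh)$ by
\eqref{e:trace}. Therefore \eqref{e:BO} gives
\[
\log\frac{D_n(\omega_r^ab_h)}{D_n(\omega_r^a)}
=n\beta_0+\sum_{k\ge1}k\beta_k^2-2a\sum_{k\ge1}\beta_kr^k+\Oo(1/nh).
\]
As $r\to1$ we have $\omega_r^a\to\omega^a$ in $L^1$, and
\[
2\sum_{k\ge1}\beta_kr^k\to\log b_h(0)-\beta_0=2\alpha\log h-\beta_0 .
\]
This proves \eqref{e:U1}.

For \eqref{e:U2} let $\Hh=\Hh_{n-1}(\psi)$, and let $e_0$ be the first basis
vector. Deleting the first row and column of $\Hh^2$ gives $\Hh_n(\psi)^2$.
By \eqref{e:BO} and Cramer's rule,
\[
e^{-\beta_0}\frac{D_n(\omega_r^ab_h)}{D_{n-1}(\omega_r^ab_h)}
=\big\langle(1-\Hh^2)^{-1}e_0,e_0\big\rangle
=1+\big\langle(1-\Hh^2)^{-1}\Hh e_0,\Hh e_0\big\rangle .
\]
The last term lies between $0$ and
$(1-\vartheta^2)^{-1}\sum_{m\ge n}\psi_m^2$. Now $\psi^0_m=\Oo(1/m)$,
because $\psi^0$ has uniformly bounded variation. For $m\ge n$, Lemma
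\ref{l:hankel} gives $v_m=\Oo(1/hm^2)=\Oo(1/m)$. Hence the sum is
$\Oo(1/n)$, and we let $r\to1$.
\end{proof}

\subsection{Computation of $\zd(\Ll_\Sigma)$}

We return to the parameters \eqref{e:const} and first treat the model
functions.

\begin{proposition}\label{p:model}
Let $C_H:=\ell\,\Ee(\alpha)\Gg(a)$. As $x\to\infty$,
\[
F=C_Hx^{a^2}e^{\ell x}\big(1+\Oo(x^{-1})\big),\qquad
\frac{xW}F=\frac1\ell+\Oo(x^{-1}),\qquad
\frac{F'}F=\ell+\Oo(x^{-1}).
\]
\end{proposition}

\begin{proof}
Fix a large $x$, put $h=x/n$ and $\phi=\omega^ab_h$, and let $n\to\infty$.
Below, $o(1)$ refers to this limit, and $\Oo(x^{-1})$ is uniform in $n$.
Since $a+\alpha=1$, we have $\alpha^2+2a\alpha=1-a^2$. Thus \eqref{e:U1},
\eqref{e:pure} and \eqref{e:szego} give
\[
h\,D_n(\phi)=\Ee(\alpha)\Gg(a)\,x^{a^2}e^{\ell x}
\big(1+\Oo(x^{-1})+o(1)\big).
\]
From \eqref{e:U2} and \eqref{e:szego},
\[
1-\frac{D_{n-1}(\phi)}{D_n(\phi)}=h\big(\ell+\Oo(x^{-1})+o(1)\big).
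\]
The first two assertions now follow from Proposition \ref{p:toeplitz}.

For the third, note that $g(z)=\log\det(1+zK)$ satisfies
$z^2|g''|\le zg'\le g$, as one sees on each term $\log(1+z\lambda_j)$. Hence
$(\log F)''=\Oo(x^{-2}\log F)=\Oo(x^{-1})$. So the remainder
\[
R(x)=\log F(x)-\ell x-a^2\log x-\log C_H
\]
and its second derivative are both $\Oo(x^{-1})$. Taylor's formula on
$[x,x+1]$ shows that $R'=\Oo(x^{-1})$ as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:det}]
Put $y=x^{2H}/\kappa\ell$. By \eqref{e:N} and Proposition \ref{p:model},
\[
1+N_1=y\big(1+\Oo(x^{-1})\big),\qquad
\Big(\frac{1-N_2}{1+N_1}\Big)^2=\Oo(x^{-1}).
\]
Therefore $N=y(\Id+\Oo(x^{-\delta}))$ with $\delta=\min(\frac12,2H)$. Since
\[
\det(\Id+\Sigma N)=1+\mathrm{tr}(\Sigma N)+\det\Sigma\,\det N,
\]
we find $\det(\Id+\Sigma N)=p_\nu y^\nu(1+\Oo(x^{-\delta}))$ for each of
$\nu=0,1,2$. Together with \eqref{e:krein} and $F_0=F/(1+N_1)$, this gives
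\[
F_\Sigma=p_\nu\,y^{\nu-1}F\,\big(1+\Oo(x^{-\delta})\big),
\]
which is \eqref{e:main}. The value of the determinant follows from Lemma
\ref{l:contour}.
\end{proof}

\subsection{From the determinant to small balls}

We use the following theorem of Sytaya \cite{Sy}; see also \cite{Lif,LS}.
Let $\lambda_j>0$ be an infinite summable sequence and let
$L(u)=-\frac12\sum\log(1+2u\lambda_j)$. Then, as $\varepsilon\to0$,
\begin{equation}\label{e:sytaya}
\PP\Big(\sum\lambda_jZ_j^2\le\varepsilon^2\Big)\sim
\frac{\exp\big(L(u)+u\varepsilon^2\big)}{\sqrt{2\pi u^2L''(u)}},
\end{equation}
where $u=u(\varepsilon)$ is the root of $L'(u)+\varepsilon^2=0$.

\begin{proof}[Proof of Theorem \ref{t:ball}]
Let $\lambda_j$ be the positive eigenvalues of $K_\Sigma$. There are
infinitely many, by \eqref{e:main}. With $2u=\kappa^{-1}x^{2\alpha}$ we have
$L(u)=-\frac12\log F_\Sigma(x)$, and so
\begin{equation}\label{e:L}
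L(u)+u\varepsilon^2=I(x)-\tfrac12\log(C_\Sigma x^\mu)+o(1),\qquad
I(x):=\frac{\varepsilon^2x^{2\alpha}}{2\kappa}-\frac{\ell x}2,
\end{equation}
as $x\to\infty$, where $o(1)$ does not depend on $\varepsilon$. The function
$I$ attains its minimum at $x_\varepsilon$, and
$I(x_\varepsilon)=-H\ell x_\varepsilon/(2H+1)$.

Since $L'$ and $L''$ are monotone, the relation
$-L\sim\frac\ell2(2\kappa u)^{1/2\alpha}$ may be differentiated twice, by
the monotone density theorem. We obtain
\[
-uL'(u)\sim\frac{\ell x}{4\alpha},\qquad
u^2L''(u)\sim\frac{H\ell x}{(2H+1)^2}.
\]
The first relation shows that the point $x$ corresponding to
$u(\varepsilon)$ satisfies $x\sim x_\varepsilon$. By convexity,
$u(\varepsilon)$ minimizes the left side of \eqref{e:L}. We bound this
minimum from above by evaluating \eqref{e:L} at $x_\varepsilon$, and from
below by using $I(x)\ge I(x_\varepsilon)$ and $x\sim x_\varepsilon$. Both
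bounds equal
\[
I(x_\varepsilon)-\tfrac12\log(C_\Sigma x_\varepsilon^\mu)+o(1).
\]
Substitution into \eqref{e:sytaya} completes the proof.
\end{proof}

\section{Special cases and the fractional Laplacian}\label{sec5}

We now write out the most important cases, compare them with classical
values, and prove Theorem \ref{t:lap}.

\subsection{Fractional Brownian motion}

For $B$ we have $\nu=1$, $p_1=1$, $\mu=a^2$ and $C_\Sigma=C_H$. Theorem
\ref{t:ball} becomes
\[
\PP(\|B\|\le\varepsilon)\sim A_H\,\varepsilon^{\gamma(H)}
\exp\big(-\beta(H)\,\varepsilon^{-1/H}\big),
\]
where
\[
\gamma(H)=\frac{1+(H-\frac12)^2}{2H},\qquad
\beta(H)=H\,\kappa^{1/2H}\Big(\frac{\ell}{2H+1}\Big)^{1+1/2H}
\]
are the exponents known from \cite{Br,CK}, and the constant is
\begin{equation}\label{e:AH}
A_H=\frac{(2H+1)\sin\frac\pi{2H+1}}{G(\frac32-H)}\,
\sqrt{\frac{G(2-2H)}{2\pi H\,\Ee(H+\frac12)}}\;
\Bigg(\frac{(2H+1)\sin\frac\pi{2H+1}}{\Gamma(2H+1)\sin\pi H}
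\Bigg)^{\gamma(H)/2}.
\end{equation}
For $H=\frac12$ we have $\Ee(1)=\frac12$ and $A_H=4/\sqrt\pi$, in agreement
with \eqref{e:CM}.

The distortion constant can be read off too. By \cite{CK}, the eigenvalues
of $K$ satisfy
\[
\lambda_j=\tilde\lambda_j\big(1+\Oo(j^{-2})\big),\qquad
\tilde\lambda_j:=\kappa\big(\pi(j+\theta_H)\big)^{-2\alpha},\qquad
\theta_H:=-\frac12-\frac{a^2}{2\alpha}.
\]
Hence $\prod\lambda_j/\tilde\lambda_j$ is the ratio of the zeta determinants
of the sequences $\kappa/\tilde\lambda_j$ and $\kappa/\lambda_j$. The first
is given by Lerch's formula for the Hurwitz zeta function, and the second by
Theorem \ref{t:det}. We get
\[
\prod_{j\ge1}\frac{\lambda_j}{\tilde\lambda_j}
=C_H\,\pi^{a^2}\Big(\frac{\sqrt{2\pi}}{\Gamma(1+\theta_H)}\Big)^{2\alpha}.
\]

\subsection{The bridge and the centered process}

For the bridge $B^\circ$ we have $\nu=0$, so Theorem \ref{t:ball} holds with
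\[
\mu=a^2-2H,\qquad C_\Sigma=\kappa\ell\,C_H .
\]
For $H=\frac12$ this gives the asymptotics
$\sqrt{8/\pi}\,e^{-1/(8\varepsilon^2)}$ of Anderson and Darling \cite{AD}.

The centered process $B_t-\int_0^1B_s\,ds$ is covered as well. Indeed,
\[
W=F\,\big\langle(1+zK)^{-1}1,1\big\rangle
\]
is the determinant of the compression of $1+zK$ to the functions of mean
zero, and so it is the Fredholm determinant of that process. By Proposition
\ref{p:model}, the conclusions of Theorems \ref{t:det} and \ref{t:ball} hold
for it with $\mu=a^2-1$ and with $C_H/\ell$ in place of $C_\Sigma$.

\subsection{The fractional Laplacian}

Let $\alpha>\frac12$ be arbitrary, and let $\Lambda_j$ be the eigenvalues of
$(-\Delta)_D^\alpha$. Let $\Lambda_{1,n}\le\dots\le\Lambda_{n,n}$ be the
eigenvalues of the form $n^{2\alpha}T_n(\omega^\alpha)$ relative to the form
$T_n(c)$. With $h=x/n$,
\begin{equation}\label{e:prod}
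\frac{D_n(b_h)}{D_n(\omega^\alpha)}
=\prod_{j=1}^n\big(1+x^{2\alpha}/\Lambda_{j,n}\big).
\end{equation}
The following lemma is a variant of a theorem of Parter \cite{Pa}.

\begin{lemma}\label{l:eig}
We have $\Lambda_{j,n}\ge j^{2\alpha}/2$, and $\Lambda_{j,n}\to\Lambda_j$ as
$n\to\infty$ for each $j$.
\end{lemma}

\begin{proof}
Take orthonormal eigenvectors for the $j$ smallest eigenvalues of
$T_n(\omega^\alpha)$ and regard them as trigonometric polynomials. The sum
of their squared moduli has mean $j$ and is pointwise at most $n$. At least
half of its mass therefore lies in $\pi j/2n\le|\theta|\le\pi$, where
$\omega\ge(j/n)^2$. So the $j$-th eigenvalue of $T_n(\omega^\alpha)$ is at
least $\frac12(j/n)^{2\alpha}$. Since $c\le1$, the first claim follows.

For $v\in\C^n$ put $P(\xi)=n^{-1/2}\sum v_ke^{ik\xi/n}$ for
$|\xi|\le\pi n$, and $P=0$ elsewhere. Up to complex conjugation of $v$, the
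two forms are
\[
\frac1{2\pi}\int\Big|2n\sin\frac\xi{2n}\Big|^{2\alpha}|P|^2d\xi
\qquad\text{and}\qquad\frac1{2\pi}\int c(\xi/n)\,|P|^2d\xi .
\]
The space $C_c^\infty(0,1)$ is a form core for $(-\Delta)_D^\alpha$. For $f$
in it and $v_k=n^{-1/2}f(k/n)$, Poisson summation shows that the two forms
tend to the energy of $f$ and to $\|f\|^2$. By the min-max principle,
$\limsup_n\Lambda_{j,n}\le\Lambda_j$.

Conversely, suppose that both forms are bounded along a sequence of vectors.
Then $|v|$ is bounded, because $c+\omega^\alpha$ is bounded below, and
$\int|\xi|^{2\alpha}|P|^2d\xi$ is bounded too. On $[-\pi n,\pi n]$, $P$ is
the Fourier transform of a measure on $[0,1]$ of total mass at most $|v|$.
Hence a subsequence of the $P$ converges, locally uniformly and in $L^2$, to
the Fourier transform of a function $f$ supported in $[0,1]$. The second
form tends to $\|f\|^2$. By Fatou's lemma the energy of $f$ is at most the
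lower limit of the first form. Applying this to the first $j$ eigenvectors
and their linear combinations gives
$\liminf_n\Lambda_{j,n}\ge\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lap}]
Since $2\alpha>1$, Lemma \ref{l:eig} allows us to pass to the limit
$n\to\infty$ in the product \eqref{e:prod}. On the left side we use
\eqref{e:U1} with $a=0$ and \eqref{e:szego} for the numerator, and
\eqref{e:pure} with exponent $\alpha$ for the denominator. The result is
\[
\prod_{j\ge1}\big(1+x^{2\alpha}/\Lambda_j\big)
=\frac{\Ee(\alpha)}{\Gg(\alpha)}\,x^{-\alpha^2}e^{\ell x}
\big(1+\Oo(x^{-1})\big).
\]
Now apply Lemma \ref{l:contour}.
\end{proof}

For $\alpha=1$ the theorem gives the familiar value $2$. For $\alpha=2$ the
integral in \eqref{e:E} equals $\log2$, so that $\Ee(2)=\frac18$ and the
determinant is $\frac23$. The same value results from the classical
frequency equation $\cos k\cosh k=1$ of the clamped beam. For integer
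$\alpha$ the operator is differential, and such determinants are covered by
\cite{BFK}.

\section{Conclusions and final remarks}

We have determined the constant in the $L^2$ small ball asymptotics of
fractional Brownian motion, for every Hurst index and for all Gaussian
endpoint conditions. It is governed by a zeta regularized determinant, which
Theorem \ref{t:det} gives in closed form. No information on individual
eigenvalues was needed for this. The Barnes functions come from the power
singularity of the spectral density at zero frequency, the factor
$\Ee(\alpha)$ comes from the crossover at frequency $x$, and the endpoint
conditions enter through the leading term of the polynomial $p$.

Our argument relies on the stationarity of the increments and on the
Hilbertian norm. It does not cover weighted norms, or the norms of $L^p$
with $p\ne2$. The assumption $\alpha>\frac12$ in Theorem \ref{t:lap} is used
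both for the convergence of the products and in \eqref{e:Omega}. Smaller
orders would require regularized Fredholm determinants and are not treated
here.

\end{document}
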